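\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\N{{\mathbb N}}
\def\bN{{\overline{\mathbb N}}}
\def\bE{{\mathbf E}}
\def\cL{{\mathcal L}}
\def\cG{{\mathcal G}}
\def\cR{{\mathcal R}}
\def\ve{{\varepsilon}}
\def\vp{{\varphi}}
\def\ind{{\mathbf 1}}
\newcommand{\sm}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp rates in the Fleming-Viot selection principle:\\
Every subcritical Galton-Watson process.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}
We study the $N$-particle Fleming-Viot system driven by a subcritical
Galton-Watson process, with no moment condition beyond the mean. The system is
ergodic for every $N\ge2$, and its stationary empirical distribution converges
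to the minimal quasi-stationary distribution. We bound the mean error and the
error in propagation of chaos explicitly in terms of the offspring law. Both
bounds have the exact order under the $L\log L$ condition, and for every
offspring law they are attained along a subsequence. In particular, stationary
propagation of chaos holds at rate $1/N$ if and only if the offspring variance
is finite. We also prove the selection principle for a class of chains with
bounded rates, which contains the random walk with negative drift.

\vskip3mm
\noindent{\it AMS subject classifications}. Primary 60K35; Secondary 60J80, 60J27.

\noindent{\it Key words and phrases}. Fleming-Viot processes, Yaglom limit,
selection principle, propagation of chaos, heavy tails.

\section{Introduction}

A subcritical Galton-Watson process dies out, but its law conditioned on survival
has a limit $\nu$. This goes back to Yaglom \cite{Y} in 1947, and in 1967
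Heathcote, Seneta and Vere-Jones \cite{HSV} showed that no moment beyond the mean
is needed. For a Markov chain on $\N\cup\{0\}$ absorbed at $0$, where
$\N=\{1,2,\dots\}$, write $\mu T_t$ for the law at time $t$ given survival when
the initial law is $\mu$. If $\mu T_t=\mu$ for all $t$, then $\mu$ is called
\emph{quasi-stationary}, and the absorption time under $\mu$ is exponential. The
Galton-Watson process has infinitely many such laws \cite{SV}. The Yaglom limit
$\nu$ has the largest absorption rate, and is called \emph{minimal}.

In 1996, Burdzy, Ho\l yst, Ingerman and March \cite{BHIM} proposed to simulate
conditioned laws with the \emph{Fleming-Viot system}. It consists of $N\ge2$
copies of the chain, in which an absorbed copy restarts from the position of
another one, chosen uniformly. If $q(x,y)$ are the rates of the chain, the
generator on $\N^N$ is
\begin{equation}\label{gen}
\cL F(\xi)=\sum_{i}\sum_{y\ge1}q(\xi(i),y)\big[F(\xi^{i,y})-F(\xi)\big]
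+\sum_{i}\frac{q(\xi(i),0)}{N-1}\sum_{j\ne i}\big[F(\xi^{i,\xi(j)})-F(\xi)\big],
\end{equation}
where $\xi^{i,y}$ is $\xi$ with particle $i$ moved to $y$. We speak of
\emph{spatial} and \emph{refeeding} jumps for the two sums. Let $m(x,\xi)$ be the
fraction of particles at site $x$, and put $m(f,\xi)=\sum_xf(x)m(x,\xi)$.

In 2012, Asselah, Ferrari, Groisman and Jonckheere \cite{AFGJ} proved a
\emph{selection principle}: if the offspring law has an exponential moment, the
system has a unique invariant law $\lambda^N$, and
$\int|m(x,\xi)-\nu(x)|\,d\lambda^N\to0$ for each $x$. They left two problems
open. One is the same statement for the random walk with negative drift. The
other is propagation of chaos under $\lambda^N$ with an error of order $1/N$.

In 2018, Champagnat and Villemonais \cite{CV} obtained what is, to our knowledge,
the best result so far for the Galton-Watson process. Let $L$ be a variable with
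the offspring law $p$, and $v=1-EL$. They assume $EL^\alpha<\infty$ for some
$\alpha>p(0)/v$, a threshold which exceeds $1$ and can be arbitrarily large near
criticality. They obtain ergodicity for large $N$, and a mean error
$O(N^{-\gamma})$ for some $\gamma<1/2$.

We remove the moment condition and identify the rates. They are given by
\begin{equation}\label{rates}
\ve(s):=E\big[L\min(L/s,1)\big],\qquad
\delta_N:=\inf_{1\le s\le N}\Big(\frac sN+\ve(s)\Big).
\end{equation}
Both $\ve(N)$ and $\delta_N$ tend to $0$ as soon as $EL<\infty$. Let
$\lambda^N_k$ be the law of $(\xi(1),\dots,\xi(k))$ under $\lambda^N$, and
$\|\mu-\mu'\|=\sup_A|\mu(A)-\mu'(A)|$. We always assume $P(L\ge2)>0$, since
otherwise all particles end up at site $1$ and stay there.

\begin{theorem}\label{main}
Assume $EL<1$. For every $N\ge2$ the Fleming-Viot system is ergodic. There is a
constant $C$, depending only on $p$, such that for all $f:\N\to[0,1]$,
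\begin{equation}\label{main1}
\int|m(f,\xi)-\nu(f)|\,d\lambda^N(\xi)\;\le\;C\,\delta_N,
\end{equation}
and for all $1\le k\le N$,
\begin{equation}\label{main2}
\|\lambda^N_k-\nu^{\otimes k}\|\;\le\;C\,k^2\,\ve(N).
\end{equation}
\end{theorem}

There is no offspring law for which the order in $N$ of either bound can be
improved. This is already seen at site $1$.

\begin{theorem}\label{lower}
Assume $EL<1$. There is $c>0$ such that
\begin{equation}\label{lower1}
\int|m(1,\xi)-\nu(1)|\,d\lambda^N(\xi)\;\ge\;c\,\delta_N
\qquad\text{and}\qquad
\lambda^N_1(1)-\nu(1)\;\ge\;c\,\ve(N)
\end{equation}
for infinitely many $N$. They hold for all large $N$ if $E[L\log^+L]<\infty$, and
also if $\inf_{s\ge1}\ve(s^2)/\ve(s)>0$.
\end{theorem}

Since $s\ve(s)\uparrow EL^2$, the error in \eqref{main2} for fixed $k$ is $O(1/N)$
if and only if $EL^2<\infty$. This settles the second problem of \cite{AFGJ}. In
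that case the mean error at site $1$ has order $N^{-1/2}$. If
$P(L>x)\asymp x^{-\alpha}$ with $1<\alpha<2$, the exact orders are
$\delta_N\asymp N^{1/\alpha-1}$ and $\ve(N)\asymp N^{1-\alpha}$.

A separate, softer argument settles the first problem. For a chain irreducible on
$\N$, with absorption time $\tau$, let $v_*=\sup\{a\ge0:E_xe^{a\tau}<\infty\}$.
This does not depend on $x$, and no quasi-stationary law has absorption rate above
$v_*$. Let $\mathcal Q$ be the set of those with rate $v_*$.

\begin{theorem}\label{bounded}
Consider a chain absorbed at $0$ and irreducible on $\N$, with $v_*>0$,
\[
\sup_x\sum_{y\neq x}q(x,y)<\infty,\qquad\text{and}\qquad
\lim_{x\to\infty}q(x,y)=0\quad\text{for each }y\ge0.
\]
Then the Fleming-Viot system is ergodic for every $N\ge2$, the set $\mathcal Q$ is
not empty, and $\int\inf_{\mu\in\mathcal Q}\|m(\cdot,\xi)-\mu\|\,d\lambda^N(\xi)\to0$.
\end{theorem}

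For the walk that steps up at rate $a$ and down at rate $b>a$, one has
$v_*=(\sqrt b-\sqrt a)^2$. The eigenvalue equation determines $\mu\in\mathcal Q$
from $\mu(1)=v_*/b$. So the empirical distribution converges to
$\mu(x)=(1-\varrho)^2x\varrho^{x-1}$, with $\varrho=\sqrt{a/b}$.

Theorem \ref{main} rests on two estimates. The first replaces the control of the
rightmost particle in \cite{AFGJ}. For $0<\theta\le1$, put
\begin{equation}\label{psi}
\vp_\theta(x):=1-(1-\theta)^x,\qquad
\psi_\theta(\xi):=\frac{\sum_i\vp_\theta(\xi(i))^2}{\sum_i\vp_\theta(\xi(i))}.
\end{equation}
As $\theta\to0$, $\psi_\theta/\theta$ tends to the ratio of the second to the
first empirical moment, which is the Lyapunov functional of \cite{AFGJ}.

\begin{proposition}\label{prop-psi}
For every $N\ge2$ the system is ergodic, and for $0<\theta\le1$,
\[
\int\psi_\theta\,d\lambda^N\;\le\;C\big(\ve(1/\theta)+\ve(N)\big).
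\]
\end{proposition}

The second estimate compares two random samples of size $k$, both drawn uniformly
without replacement. Let $A^\xi_t$ be the law of a sample from the Fleming-Viot
system at time $t$, started at $\xi$. Let $B^\xi_t$ be the law of a sample from
the \emph{survivors} at time $t$ of $N$ independent Galton-Watson processes
started at $\xi(1),\dots,\xi(N)$. If there are $n<k$ survivors, we first add $k-n$
independent variables with law $\nu$. Let $\theta_t$ be the probability that the
process started at $1$ survives up to time $t$.

\begin{proposition}\label{prop-samples}
If $1\le s\le N/(6k)$ and $\theta_t=1/s$, then
\[
\int\|A^\xi_t-B^\xi_t\|\,d\lambda^N(\xi)\;\le\;Ck^2\,\frac{s\,\ve(s)}N.
\]
\end{proposition}

Several other works are close to ours. Selection was proved under Lyapunov
conditions for birth and death chains by Villemonais \cite{V15}, and for
Bellman-Harris processes by Arezki, Grollemund and Zemouche \cite{AGZ}, whose
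moment condition is of the type in \cite{CV}. Tough \cite{T} proved it for
Brownian motion with drift $-1$. We borrow from him the idea of starting from a
lower bound on the stationary absorption rate, and the proof of Theorem
\ref{bounded} follows his general plan. He points out that an extension to the
random walk requires the domain of attraction of its Yaglom limit. We avoid this
by means of Bernstein's theorem, which Lin and Zhang \cite{LZ} use in a similar
way for ancient solutions of the heat equation. For the random walk, ergodicity is
due to Asselah and Thai \cite{AT}; see \cite{M} for simulations and \cite{BD} for
predicted finite-$N$ corrections. Time-uniform errors of order $N^{-1/2}$, or bias
of order $1/N$, are known under uniform mixing conditions \cite{R,JR} and for
Brownian motion in a bounded domain \cite{CCJS}. In those settings the
quasi-stationary law is unique. Proposition \ref{prop-samples} is a backward error
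analysis in the spirit of these papers, with the sample of survivors in place of
the deterministic flow.

Two questions remain open. We do not know the exact order along the whole sequence
for irregular laws that satisfy neither condition of Theorem \ref{lower}. We also
do not know the optimal dependence on $k$ in \eqref{main2}.

The next section fixes notation and deduces Theorem \ref{main} from the two
propositions.

\section{Notation and Strategy}

Individuals die at rate $1$ and leave $L$ children, so that
$q(x,x+\ell-1)=xp(\ell)$ for $\ell\ne1$. We write $Q$ for the generator,
$p_t(x,y)$ for the transition probabilities, and $\pi^x_t$ for the law at time $t$
starting from $x$, given survival. The Fleming-Viot system started at $\xi$ is
$\xi^\xi_t$. It is irreducible, and it does not explode because $EL<\infty$ and
the refeeding rate is bounded. Integration with respect to $\lambda^N$ is denoted
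by $\bE$. Until Section \ref{sec-bounded}, the positive constants $c,C$ depend only
on $p$. We use constantly that
\begin{equation}\label{eps}
\ve(s)\text{ is non-increasing},\qquad s\ve(s)\text{ is non-decreasing},\qquad
\ve(s)\ge EL/s\quad(s\ge1).
\end{equation}

Functions on $\N$ are extended by $f(0)=0$. Put $\sm f=\sum_if(\xi(i))$,
$\kappa(x)=q(x,0)$ and $K=\sm\kappa/(N-1)$. By \eqref{gen},
\begin{equation}\label{linear}
\cL\sm f=\sm{Qf}+K\sm f-\frac{\sm{\kappa f}}{N-1}.
\end{equation}
For the Galton-Watson process $\kappa=p(0)\ind_{\{1\}}$, so $K\le2$ and the last
fraction equals $Kf(1)$. We set
\[
M=\sum_i\xi(i),\qquad X_\theta=\sm{\vp_\theta},\qquad\text{so that}\qquad
\theta N\le X_\theta\le\theta M.
\]

When $t$ and $\xi$ are fixed we abbreviate $\theta=\theta_t$, $X=X_\theta$,
$\vp_j=\vp_\theta(\xi(j))$ and $\pi_j=\pi_t^{\xi(j)}$. In the independent system,
each label $j$ survives with probability $\vp_j$, independently. Given the set $S$
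of surviving labels, the positions are independent with laws $\pi_j$. Lemma
\ref{lem-yaglom} below gives
\begin{equation}\label{close}
\|\pi_j-\pi^1_t\|\le\vp_j,\qquad\|\pi^1_t-\nu\|\le\ve(1/\theta)/v.
\end{equation}
If $X\ge6$ and $n$ counts the survivors outside a fixed set of at most three
labels, then $E(1-u)^n\le e^{-uX/2}$ for $u\in[0,1]$. Hence, for every integer
$a\ge1$,
\begin{equation}\label{inv}
E\frac1{(n+1)\cdots(n+a)}=\int_0^1\frac{u^{a-1}}{(a-1)!}\,E(1-u)^n\,du
\;\le\;\Big(\frac2X\Big)^a.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Ergodicity is part of Proposition \ref{prop-psi}. By uniqueness, $\lambda^N$ is
exchangeable.

\smallskip\noindent\emph{Propagation of chaos. }
If $N<6k$, then \eqref{main2} is trivial by \eqref{eps}. Otherwise take
$s=N/(6k)$ and $\theta_t=1/s$. By stationarity, $\lambda^N_k=\bE A^\xi_t$. A
survivor belongs to the sample with probability at most $k/(n+1)$, where $n$ is
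the number of other survivors. So \eqref{close} and \eqref{inv} give
\[
\|B^\xi_t-\nu^{\otimes k}\|\le\frac{2k}X\sum_j\vp_j\|\pi_j-\nu\|
\le2k\big(\psi_\theta+\ve(s)/v\big).
\]
By the two propositions, $\|\lambda^N_k-\nu^{\otimes k}\|\le Ck\ve(s)$. Finally
$\ve(s)\le6k\ve(N)$.

\smallskip\noindent\emph{Mean error. }
We must bound the left side of \eqref{main1} by $C(s/N+\ve(s))$, and may assume
$1\le s\le N/12$. Take $k=2$ and $\theta_t=1/s$, so that $X\ge N/s\ge12$. Put
\[
\gamma=\gamma(\xi)=\frac1X\sum_j\vp_j\pi_j(f),\qquad
g(x,y)=(f(x)-\gamma)(f(y)-\gamma).
\]
By \eqref{close} and Proposition \ref{prop-psi}, $\bE|\gamma-\nu(f)|\le C\ve(s)$.
Expanding the square and removing the diagonal terms,
\begin{equation}\label{square}
E\big(m(f,\xi^\xi_t)-\gamma\big)^2\le A^\xi_t(g)+\frac2N
\le B^\xi_t(g)+2\|A^\xi_t-B^\xi_t\|+\frac2N.
\end{equation}
Let $a_j=\pi_j(f)-\gamma$. Given $S$, with $n=|S|\ge2$, the mean of $g$ over the
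sample of survivors is
\[
\frac1{n(n-1)}\sum_{j,l\in S,\;j\ne l}a_ja_l\;\le\;\Big(\frac1n\sum_{j\in S}a_j\Big)^2.
\]
The sum $\sum_{j\in S}a_j$ is centered. As $\gamma$ is the weighted mean of the
$\pi_j(f)$, its variance is at most
\[
\sum_j\vp_ja_j^2\le\sum_j\vp_j\big(\pi_j(f)-\pi^1_t(f)\big)^2\le\sm{\vp_\theta^2}.
\]
Chernoff's bound gives $P(n<X/2)\le e^{-X/8}\le C/X^2$. Therefore
\[
B^\xi_t(g)\le\frac{4\psi_\theta}X+\frac C{X^2}\le\frac{4s}N\psi_\theta+\frac{Cs^2}{N^2}.
\]
By the two propositions and \eqref{eps}, the integral of \eqref{square} against
$\lambda^N$ is at most $C(s/N+\ve(s))^2$. The Cauchy-Schwarz inequality and
stationarity finish the proof.
\end{proof}

Section \ref{sec-gw} contains the estimates on a single Galton-Watson process.
Propositions \ref{prop-psi} and \ref{prop-samples} are proved in Sections
\ref{sec-psi} and \ref{sec-samples}. Theorem \ref{lower} is proved in Section
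\ref{sec-lower}, and Theorem \ref{bounded} in Section \ref{sec-bounded}.

\section{Distance to the Yaglom limit}\label{sec-gw}

In $x$ independent trials with success probability $\theta$, the probability of at
least one success is $\vp_\theta(x)$. The probability of at least two is
\[
\chi_\theta(x):=\vp_\theta(x)-x\theta(1-\theta)^{x-1}
=\vp_\theta(x)-\theta\,\partial_\theta\vp_\theta(x).
\]

\begin{lemma}\label{lem-bin}
With $\omega_\theta(x)=\min(\theta x,1)$, we have
\[
\tfrac12\omega_\theta\le\vp_\theta\le\omega_\theta,\qquad
\chi_\theta\le\vp_\theta^2\le2\chi_\theta+\theta\vp_\theta.
\]
\end{lemma}

\begin{proof}
The first pair follows from $1-\theta x\le(1-\theta)^x\le e^{-\theta x}$. Let $I,J$
be independent copies of the index of the first success. Then
$\chi_\theta(x)=\sum_{i\le x}P(I=i)\vp_\theta(x-i)$. This sum is at most
$\vp_\theta(x)^2$ and at least $P(I<J\le x)$. To conclude, note that
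$\vp_\theta(x)^2=2P(I<J\le x)+P(I=J\le x)$ and $P(I=J\le x)\le\theta\vp_\theta(x)$.
\end{proof}

Define $r(\theta)=\theta^{-1}E[(1-\theta)^L-1+L\theta]$. The quantity in brackets
lies between $0$ and $\min(L\theta,L^2\theta^2)$, so
$0\le r(\theta)\le\ve(1/\theta)\le1-v$. A direct computation and the backward
equation give
\begin{equation}\label{flow}
Q\vp_\theta=-(v+r(\theta))(\vp_\theta-\chi_\theta),\qquad
\frac{d\theta_t}{dt}=-(v+r(\theta_t))\,\theta_t.
\end{equation}
Thus $t\mapsto\theta_t$ decreases from $1$ to $0$, and in this change of variable
\begin{equation}\label{dt}
\frac{|d\theta|}\theta\le dt\le\frac{|d\theta|}{v\theta}.
\end{equation}
The next lemma is a quantitative form of Yaglom's theorem.

\begin{lemma}\label{lem-yaglom}
With $\theta=\theta_t$ and $r=r(\theta)$,
\[
\|\pi^x_t-\pi^1_t\|\le\vp_\theta(x),\qquad\|\pi^1_t-\nu\|\le\frac rv,\qquad
\pi^1_t(1)\ge\nu(1)=\frac v{p(0)}.
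\]
Moreover, for $t>0$, $\nu(\vp_\theta)=e^{-vt}$ and
$\nu(\chi_\theta)/\nu(\vp_\theta)=r/(v+r)$.
\end{lemma}

\begin{proof}
Given that exactly one of $x$ ancestors has descendants at time $t$, the
population has law $\pi^1_t$. Hence
$\|\pi^x_t-\pi^1_t\|\le\chi_\theta(x)/\vp_\theta(x)\le\vp_\theta(x)$. The law
$\pi^1_{u+t}$ is the mixture of the $\pi^x_t$ with weights proportional to
$\pi^1_u(x)\vp_\theta(x)$. So
\[
\|\pi^1_{u+t}-\pi^1_t\|\le\frac{\pi^1_u(\chi_\theta)}{\pi^1_u(\vp_\theta)}
=\frac{r(\theta_t)-r(\theta_{u+t})}{v+r(\theta_t)}\le\frac rv.
\]
The equality comes from the logarithmic derivative in $t$ of
$\pi^1_u(\vp_{\theta_t})=\theta_{u+t}/\theta_u$. Thus $\pi^1_t$ converges in total
variation, at the stated rate. Letting $u\to\infty$ also gives the last two
identities. Finally, the absorption rate given survival is
$p(0)\pi^1_t(1)=-\theta_t'/\theta_t=v+r$, which tends to $v$.
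\end{proof}

\section{Logarithmic Lyapunov functionals}\label{sec-psi}

We use a standard comparison principle; see \cite{GZ}.

\begin{lemma}\label{lem-drift}
Let $V$ be bounded below, with $\cL V$ well defined and bounded above. Then
$\liminf_{t\to\infty}t^{-1}\int_0^tE\,\cL V(\xi^\xi_u)\,du\ge0$. If the system is
ergodic, then $\bE\,\cL V\ge0$.
\end{lemma}

\begin{proof}
Apply Dynkin's formula up to the exit time of a finite set, and let this set
increase to $\N^N$. Monotone convergence for $\sup\cL V-\cL V\ge0$ gives
$\int_0^tE\,\cL V(\xi^\xi_u)\,du\ge\inf V-V(\xi)$. Divide by $t$. The last claim
follows from Fatou's lemma, applied to the same non-negative function.
\end{proof}

Let $G(w)=w-\log(1+w)\ge0$. For a positive function $F$, let $\cG(F)(\xi)$ be the
sum, over all jumps $\xi\to\xi'$, of the rate times $G(F(\xi')/F(\xi)-1)$. Then
$\cL\log F=\cL F/F-\cG(F)$. Put $D_\theta=\sm{\chi_\theta}/X_\theta$. By
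\eqref{linear} and \eqref{flow},
\begin{align}
\cL\log M&=-v+K(1-1/M)-\cG(M),\label{logM}\\
\cL\log X_\theta&=-(v+r(\theta))(1-D_\theta)+K(1-\theta/X_\theta)-\cG(X_\theta).\label{logX}
\end{align}
In the difference of these two lines the term $K$ cancels. The next lemma shows
that the remainders almost have the right sign.

\begin{lemma}\label{lem-gap}
For all $\xi$ and $\theta$, $\;\cG(X_\theta)\le\cG(M)+\ve(N)+1/N$.
\end{lemma}

\begin{proof}
\emph{Refeeding jumps. } Their contributions to $\cG(X_\theta)$ and $\cG(M)$ are
$K\sum_jG(w_j)$ and $K\sum_jG(w'_j)$, where
\[
w_j=\frac{\vp_\theta(\xi(j))-\theta}{X_\theta}\ge0,\qquad w'_j=\frac{\xi(j)-1}M.
\]
Label the particles so that $\xi(1)\ge\dots\ge\xi(N)$. Since $\vp_\theta(x)/x$ is
non-increasing, the first $l$ particles carry no larger a share of $X_\theta$ than
of $M$. Also $\theta/X_\theta\ge1/M$. Hence $\sum_{j\le l}(w'_j-w_j)\ge0$ for every
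$l$. The sequence $G'(w_j)$ is non-negative and non-increasing. So convexity and
summation by parts give the classical majorization inequality
\[
\sum_j\big(G(w'_j)-G(w_j)\big)\ge\sum_jG'(w_j)(w'_j-w_j)\ge0.
\]

\noindent\emph{Spatial jumps. } Let $b(x)=\theta(1-\theta)^{x-1}/X_\theta\le1/N$.
A jump from $x$ to $x+\ell$, $\ell\ge-1$, changes $X_\theta$ by a relative amount
$w\ge-1/2$ with $|w|\le b(x)|\ell|$. For such $w$, $G(w)\le|w|\min(|w|,1)$. Since
$\sum_i\xi(i)b(\xi(i))=1-D_\theta\le1$, these jumps contribute to $\cG(X_\theta)$
at most
\[
E\big[|L-1|\min(|L-1|/N,1)\big]\le\ve(N)+1/N.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-psi}]
\emph{Ergodicity. } Let $d=4/v$, $R(\xi)=(\sum_i\xi(i)^d)^{1/d}$ and $V=\log R$. A
refeeding jump onto particle $j$ increases $V$ by at most $\xi(j)^d/(dR^d)$. These
jumps therefore contribute at most $K/d\le v/2$ to $\cL V$.

As a function of one coordinate, $R$ is $1$-Lipschitz, with second derivative at
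most $(d-1)/R$. So, for $R=R(\xi)\ge2$ and $\ell\ge-1$,
\[
R(\xi^{i,\xi(i)+\ell})-R\le\ell\,(\xi(i)/R)^{d-1}+\min(2|\ell|,d\ell^2/R).
\]
We use $\log(R'/R)\le(R'-R)/R$ and sum over spatial jumps. Including in this sum
the jumps from $1$ to $0$ changes it by at most $N/R$. As $M\le NR$, we get
\[
\cL V\le\frac v2-v+N\,E\min\big(2|L-1|,\,d(L-1)^2/R\big)+\frac NR.
\]
By dominated convergence, $\cL V\le-v/4$ outside a finite set. Foster's criterion
\cite{MT} gives ergodicity.

\smallskip\noindent\emph{The bound. } Now let $V=\log(\theta M/X_\theta)\ge0$. By
\eqref{logM}, \eqref{logX}, Lemma \ref{lem-gap} and $K\theta/X_\theta\le2/N$,
\[
\cL V\le-vD_\theta+r(\theta)+\ve(N)+3/N.
\]
Lemma \ref{lem-drift} gives $v\,\bE D_\theta\le\ve(1/\theta)+\ve(N)+3/N$. By Lemma
\ref{lem-bin}, $\psi_\theta\le2D_\theta+\theta$. We conclude with \eqref{eps}.
\end{proof}

\section{Closeness of the two samples}\label{sec-samples}

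Fix a symmetric $g:\N^k\to[0,1]$, and let $U_t(\xi)=B^\xi_t(g)$. This makes sense
also when some coordinates of $\xi$ vanish, and it solves the backward equation of
$N$ independent Galton-Watson processes. Comparing that equation with \eqref{gen},
all spatial jumps cancel:
\begin{equation}\label{R}
(\cL-\partial_t)U_t(\xi)=\cR_t(\xi):=\sum_i\frac{\kappa(\xi(i))}{N-1}
\sum_{j\ne i}\big[U_t(\xi^{i,\xi(j)})-U_t(\xi^{i,0})\big].
\end{equation}
Both $U$ and $\cR$ are bounded, and $A^\xi_T(g)=EU_0(\xi^\xi_T)$. Dynkin's formula
gives
\begin{equation}\label{duhamel}
A^\xi_T(g)-B^\xi_T(g)=\int_0^TE\,\cR_t(\xi^\xi_{T-t})\,dt.
\end{equation}

\begin{lemma}\label{lem-R}
If $\theta=\theta_t\ge6/N$, then
\[
|\cR_t|\;\le\;\overline\cR_t:=Ck^2\frac{\sm{\vp_\theta^3}}{X^2}
+Ck^3\frac{\psi_\theta+\ve(1/\theta)}{X^2}.
\]
\end{lemma}

\begin{proof}
Since $K\le2$, it is enough to bound the inner sum of \eqref{R} for a fixed $i$.
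Let $S$ be the set of surviving labels other than $i$. Let $H(S)$ be the
conditional mean of $g$ over the sample when the survivors are $S$. Write
$S_j=S\setminus\{j\}$ and $n_j=|S_j|$. For $a=0,1,2$, let $H^a_j$ be the value of
$H$ when $a$ independent survivors with law $\pi_j$ are added to $S_j$.

Starting from $\xi^{i,0}$ there is one copy of particle $j$, and starting from
$\xi^{i,\xi(j)}$ there are two. Each survives with probability $\vp_j$. Hence the
inner sum equals
\begin{equation}\label{two}
\sum_{j\ne i}\vp_jE\big[H^1_j-H^0_j\big]
+\sum_{j\ne i}\vp_j^2E\big[H^2_j-2H^1_j+H^0_j\big].
\end{equation}
Note that $P(n_j<k)\le Ck^3/X^3$, by \eqref{inv} with $a=3$.

\smallskip\noindent\emph{First sum. } It equals
$E\sum_{j\in S}[H(S)-H(S_j)]$. If $|S|>k$, then $H(S)$ is the average of $H(S_j)$
over $j\in S$, and the sum vanishes. If $|S|\le k$, then $H(S_j)$ is obtained from
$H(S)$ by replacing $\pi_j$ with $\nu$. So the absolute value of the first sum is
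at most
\[
\sum_{j\ne i}\vp_j\|\pi_j-\nu\|\,P(n_j<k)\le Ck^3\big(\psi_\theta+\ve(1/\theta)\big)/X^2.
\]

\noindent\emph{Second sum. } The events $\{n_j<k\}$ contribute at most
$Ck^3\psi_\theta/X^2$. Suppose $n=n_j\ge k$. Let $h_a$ be the mean of $g$ when $a$
arguments have law $\pi_j$ and the other $k-a$ are sampled from $S_j$. Counting the
copies of $j$ in the sample,
\begin{gather*}
H^0_j=h_0,\qquad H^1_j=h_0+\frac k{n+1}(h_1-h_0),\\
H^2_j=h_0+\frac{2k}{n+2}(h_1-h_0)+\frac{k(k-1)}{(n+1)(n+2)}(h_2-2h_1+h_0),
\end{gather*}
where the last term is absent if $k=1$. Passing from $h_a$ to $h_{a+1}$ replaces a
uniformly chosen element of $S_j$ with a copy of $j$. By \eqref{close},
$|h_{a+1}-h_a|\le\vp_j+\bar\vp(S_j)$, where $\bar\vp(S_j)$ is the average of
$\vp_l$ over $l\in S_j$, and $\bar\vp(\emptyset)=0$. Therefore
\[
|H^2_j-2H^1_j+H^0_j|=\frac{|k(k-1)(h_2-2h_1+h_0)-2k(h_1-h_0)|}{(n+1)(n+2)}
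\le\frac{2k^2(\vp_j+\bar\vp(S_j))}{(n+1)(n+2)}.
\]
To take the expectation of the term with $\bar\vp$, condition on the survival of
each $l$ and use \eqref{inv} with $a=3$. The events $\{n_j\ge k\}$ thus contribute
at most
\[
2k^2\Big(\frac{4\sm{\vp_\theta^3}}{X^2}+\frac{8\sm{\vp_\theta^2}^2}{X^3}\Big)
\le24k^2\frac{\sm{\vp_\theta^3}}{X^2},
\]
by the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-samples}]
Let $\theta_T=1/s$. The laws $A^\xi_T$ and $B^\xi_T$ are symmetric, and
$\overline\cR_t$ does not depend on $g$. By \eqref{duhamel} and stationarity, it
suffices to show
\begin{equation}\label{intR}
\int_0^T\bE\,\overline\cR_t\,dt\le Ck^2\,\frac{s\,\ve(s)}N.
\end{equation}
We change variables with \eqref{dt}. For $\theta\ge1/s$, Proposition
\ref{prop-psi} and \eqref{eps} give
$\bE\psi_\theta+\ve(1/\theta)\le C\theta s\ve(s)$. So the second term of
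$\overline\cR_t$ contributes at most
\[
Ck^3\,\frac{s\ve(s)}{N^2}\int_{1/s}^1\frac{d\theta}{\theta^2}\le Ck^2\,\frac{s\ve(s)}N.
\]

For the first term we integrate in $\theta$ before taking expectations, which
avoids the loss of a logarithm. For $\theta\ge1/s$, both $\omega_\theta^2$ and
$\omega_{1/s}/\omega_\theta$ are non-decreasing in $x$. They are therefore
non-negatively correlated under the weights
$\omega_\theta(\xi(i))/\sm{\omega_\theta}$. With Lemma \ref{lem-bin},
\[
\frac{\sm{\vp_\theta^3}}{X_\theta^2}
\le\frac2{N\theta}\frac{\sm{\omega_\theta^3}}{\sm{\omega_\theta}}
\le\frac2{N\theta}\frac{\sm{\omega_\theta^2\,\omega_{1/s}}}{\sm{\omega_{1/s}}}.
\]
Now $\int_{1/s}^1\omega_\theta(x)^2\theta^{-2}d\theta\le\min(2x,s)\le2s\,\omega_{1/s}(x)$.
Hence
\[
\int_{1/s}^1\frac{\sm{\vp_\theta^3}}{X_\theta^2}\,\frac{d\theta}\theta
\le\frac{4s}N\frac{\sm{\omega_{1/s}^2}}{\sm{\omega_{1/s}}}\le\frac{16s}N\psi_{1/s}.
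\]
Proposition \ref{prop-psi} gives \eqref{intR}.
\end{proof}

\section{Lower bounds}\label{sec-lower}

In this section, probabilities of events depending on $\xi$ refer to $\lambda^N$.
Observe that
\begin{equation}\label{llogl}
\int_1^\infty\ve(s)\,\frac{ds}s=E[L(1+\log^+L)].
\end{equation}
If this is finite, then $\ve(N)\log N\to0$, because $\ve$ is monotone.

\begin{lemma}\label{lem-mass}
We have $M/N^2\to0$ in probability. If $E[L\log^+L]<\infty$, then $\nu$ has a
finite mean $a$, and $M/N\to a$ in probability.
\end{lemma}

\begin{proof}
We have $\partial_\theta\log(X_\theta/\theta)=-D_\theta/\theta$ and
$0\le D_\theta\le\psi_\theta$. With $u=N^{-2}\le\theta$, the variable
$\log(X_u/u)-\log(X_\theta/\theta)$ is thus non-negative, and
\begin{equation}\label{mass}
\bE\Big[\log\frac{X_u}u-\log\frac{X_\theta}\theta\Big]
\le C\int_{1/\theta}^{N^2}\ve(s)\frac{ds}s+C\ve(N)\log N.
\end{equation}
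For $\theta=1$ this says that $\log(NX_u)\ge0$ has mean $o(\log N)$. So $X_u\to0$
in probability. Since $1-e^{-uM}\le X_u\le uM$, we get $uM\to0$ and
$X_u/(uM)\to1$ in probability.

Assume that \eqref{llogl} is finite. By Lemma \ref{lem-yaglom}, \eqref{flow} and
\eqref{dt},
\[
a=\lim_{\theta\to0}\frac{\nu(\vp_\theta)}\theta
=\lim_{t\to\infty}\frac{e^{-vt}}{\theta_t}=\exp\int_0^\infty r(\theta_t)\,dt<\infty.
\]
For fixed $\theta$, Theorem \ref{main} gives $X_\theta/N\to\nu(\vp_\theta)$ in
probability. The right side of \eqref{mass} vanishes when $N\to\infty$ and then
$\theta\to0$. This proves $M/N\to a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\beta_N=\lambda^N_1(1)-\nu(1)$ and $\Delta_N=\bE|m(1,\xi)-\nu(1)|\ge\beta_N$.
We have $K(1-1/N)=p(0)m(1,\xi)$ and $v=p(0)\nu(1)$. So Lemma \ref{lem-drift},
applied to \eqref{logM}, gives
\begin{equation}\label{bias}
p(0)\beta_N\ge\bE\,\cG(M)-\bE\big[K(1/N-1/M)\big].
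\end{equation}
Since $G(w)\ge\frac14w\min(w,1)$ for $w\ge0$, the upward spatial jumps give
\[
\cG(M)\ge\tfrac1{16}E\big[L\min(L/M,1);L\ge2\big]\ge c\,\ve(M).
\]
Therefore
\begin{equation}\label{bias2}
\beta_N\ge c\,\bE\,\ve(M)-C/N.
\end{equation}

\noindent\emph{Step 1: without $L\log L$. } By Lemma \ref{lem-mass},
$\beta_N\ge c\ve(N^2)-C/N$ for large $N$. By \eqref{rates} and \eqref{eps},
$\ve(\sqrt N)\ge cN^{-1/2}$ and $\ve(N)\le\delta_N\le C\ve(\sqrt N)$. So both
inequalities of \eqref{lower1} hold eventually along any sequence on which
$\ve(N^2)/\ve(\sqrt N)$ is bounded below. If $\inf_s\ve(s^2)/\ve(s)>0$, the whole
sequence qualifies. If \eqref{llogl} is infinite, let $s_j=2^{4^j}$. Then
$\sum_j4^j\ve(s_j)=\infty$, so $\ve(s_{j+1})\ge\ve(s_j)/8$ infinitely often, and
we take $N=s_j^2$ for those $j$.

From now on \eqref{llogl} is finite and $N$ is large.

\smallskip\noindent\emph{Step 2: the bias. } By \eqref{bias2} and Lemma
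\ref{lem-mass}, $\beta_N\ge c\ve(N)-C/N$. This suffices if $EL^2=\infty$, since
then $N\ve(N)\to\infty$.

Suppose $\sigma^2:=E(L-1)^2<\infty$, and let $b$ be the second moment of $\nu$.
Divide the last identity of Lemma \ref{lem-yaglom} by $\theta$, and let
$\theta\to0$. The ratio $\chi_\theta(x)/\theta^2$ is bounded by its limit
$x(x-1)/2$, so we get $(b-a)/a=E[L(L-1)]/v$, that is, $vb=a\sigma^2$. Explicitly,
\[
\cG(M)=M\,EG\Big(\frac{L-1}M\Big)-(N-1)K\,G\Big(\!-\frac1M\Big)
+NK\sum_xm(x,\xi)\,G\Big(\frac{x-1}M\Big).
\]
In probability, $M/N\to a$, $K\to v$ and $m(x,\xi)\to\nu(x)$. Also
$G(w)\sim w^2/2$ at $0$. Multiply \eqref{bias} by $N$. Fatou's lemma for the first
term and bounded convergence for the second give
\[
\liminf_{N\to\infty}Np(0)\beta_N\ge\frac{a\sigma^2-v+v(b-2a+1)}{2a^2}
-v\Big(1-\frac1a\Big)=v\,\frac{b-a^2}{a^2}.
\]
This is positive, because $0<\nu(1)=v/p(0)<1$. Thus $\beta_N\ge c\ve(N)$ in both
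cases.

\smallskip\noindent\emph{Step 3: a convexity bound. } Take $k=1$,
$g=\ind_{\{1\}}$ and $\theta_T=6/N$ in Section \ref{sec-samples}, and put
$W_t=U_t-\nu(1)$. By Proposition \ref{prop-samples} and Step 2, for $t\le T$,
\[
\bE|W_t|\le\Delta_N+C\ve(N)\le C\Delta_N.
\]
Let $\rho=C_1\Delta_N$, with $C_1$ so large that $\rho\ge1/N$ and
$\lambda^N(|W_t|>\rho)\le1/8$ for all $t\le T$. By Theorem \ref{main}, $\rho\le1$
for large $N$. Then $\delta_N\le\rho+\ve(\rho N)$, so it remains to prove
\begin{equation}\label{goal}
\ve(\rho N)\le C\Delta_N.
\end{equation}

Let $\Phi(w)=\sqrt{\rho^2+w^2}-\rho$. It is convex, with $0\le\Phi(w)\le|w|$ and
$|\Phi'|\le1$. Since $\Phi''\ge c/\rho$ on $[-2\rho,2\rho]$,
\begin{equation}\label{convex}
\Phi(w+z)-\Phi(w)-\Phi'(w)z\ge c|z|\min(|z|/\rho,1)\qquad\text{if }|w|\le\rho.
\end{equation}
By \eqref{R}, $(\cL-\partial_t)\Phi(W_t)=\Phi'(W_t)\cR_t+\Gamma_t$. Here
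$\Gamma_t\ge0$ is the sum, over all jumps, of the rate times the left side of
\eqref{convex}, with $w=W_t$ and $z$ the increment of $U_t$. Dynkin's formula,
localized as in Lemma \ref{lem-drift}, and \eqref{intR} give
\begin{equation}\label{Gamma}
\int_0^T\bE\,\Gamma_t\,dt\le\bE\,\Phi(W_0)+C\ve(N)\le C\Delta_N.
\end{equation}

\noindent\emph{Step 4: the effect of one birth. } For each $t\le T$ the event
\[
\Omega_t=\{|W_t|\le\rho,\ m(1,\xi)\ge\nu(1)/2,\ M\le2aN\}
\]
has probability at least $3/4$. A particle $i$ at site $1$ jumps to $\ell\ge2$ at
rate $p(\ell)$. Let $S$ and $H$ be as in Lemma \ref{lem-R}, and $n=|S|$. Adding to
$S$ a survivor with law $\pi$ changes $H$ by $(\pi(1)-H(S))/(n+1)$. So this jump
decreases $U_t$ by
\[
z_\ell=E\Big[\frac{p_t(1,1)-p_t(\ell,1)+(\vp_\theta(\ell)-\theta)H(S)}{n+1}\Big].
\]
Here $p_t(\ell,1)=\ell(1-\theta)^{\ell-1}p_t(1,1)$ and
$\theta\nu(1)\le p_t(1,1)\le\theta$.

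If $\theta\ge3/4$, then $p_t(\ell,1)\le p_t(1,1)/2$, so $z_\ell\ge c/N$. By
\eqref{convex}, $\Gamma_t\ge c/(\rho N)$ on $\Omega_t$. Now \eqref{Gamma} yields
\begin{equation}\label{short}
1/(\rho N)\le C\Delta_N.
\end{equation}

Next fix $A\ge6$ so that $\theta\le1/4$ and $\ell\ge A/\theta$ imply
$p_t(\ell,1)\le\nu(1)/4$ and $\vp_\theta(\ell)-\theta\ge1/2$. By Lemma
\ref{lem-yaglom}, $H(S)\ge\nu(1)-\bar\vp(S)$. For such $\theta$ and $\ell$,
Jensen's inequality and \eqref{inv} give
\[
z_\ell\ge\frac{\nu(1)}4E\frac1{n+1}-\frac12E\frac{\bar\vp(S)}{n+1}
\ge\frac{\nu(1)/8-2\psi_\theta}X.
\]
Write $y=1/\theta$. By Proposition \ref{prop-psi}, there is a constant $y_0\ge4$
such that $\psi_\theta\le\nu(1)/32$ with probability at least $3/4$ whenever
$y_0\le y\le N/6$. On $\Omega_t$ we have $X\le2aN/y$. So with probability at least
$1/2$, $\Omega_t$ occurs and $z_\ell\ge cy/N$ for all $\ell\ge Ay$. These jumps
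have total rate at least $cNP(L\ge Ay)$. Since $dt\ge dy/y$, \eqref{convex} and
\eqref{Gamma} give
\[
\int_{y_0}^{N/6}P(L\ge Ay)\min\Big(\frac y{\rho N},1\Big)dy\le C\Delta_N.
\]
The same integral over $[0,y_0]$ is at most $C\Delta_N$ by \eqref{short}. Over
$[N/6,\infty)$ it is at most $E[L;L\ge N]\le\ve(N)\le C\Delta_N$. Over the whole
half-line it equals
\[
E\int_0^{L/A}\min\Big(\frac y{\rho N},1\Big)dy\;\ge\;\frac{\ve(\rho N)}{4A^2}.
\]
This proves \eqref{goal}.
\end{proof}

\section{Selection for chains with bounded rates}\label{sec-bounded}

This section uses only \eqref{linear} and Lemma \ref{lem-drift}, which hold for
the chains of Theorem \ref{bounded}. Let $\bar q$ bound the total jump rates. Let
$\bN=\N\cup\{\infty\}$ be the one-point compactification, and declare that a
particle at $\infty$ neither moves nor is absorbed. We regard $Q$ as the
sub-Markov rate matrix on $\bN$, and put $P_t=e^{tQ}$.

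Since $q(x,y)\to0$ as $x\to\infty$, the function $\kappa$ is continuous, and $Q$
and $\cL$ are bounded operators on $C(\bN)$ and $C(\bN^N)$. Since
$P_t\ind\ge e^{-\bar qt}$, the map $\mu\mapsto\mu T_t=\mu P_t/\mu P_t\ind$ is
continuous on the compact space $\mathcal P$ of probabilities on $\bN$.

\begin{lemma}\label{lem-ancient}
Let $\Pi$ be a probability on $\mathcal P$, invariant under every $T_t$. Then
$\mu Q=-\mu(\kappa)\mu$ for $\Pi$-almost every $\mu$.
\end{lemma}

\begin{proof}
The range of each $T_n$ is compact and has full measure. Fix $\mu$ in all these
ranges. The matrix $J=Q+\bar qI$ has non-negative entries and is bounded on
$\ell^1(\bN)$, so $u_t=\mu e^{tJ}$ is defined for all real $t$. By the choice of
$\mu$, $u_{-n}\ge0$ for every $n$. Hence $u_t$ and all its derivatives $u_tJ^l$ are
non-negative for every $t$.

Bernstein's theorem \cite[Chapter IV]{W} says that a function which is
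non-negative on $(-\infty,2)$, together with all its derivatives, has the form
$\int e^{ta}\sigma(da)$ there, for a positive measure $\sigma$ on $[0,\infty)$. Let
$\sigma_x$ represent $u_t(x)$, and put $\sigma=\sum_{x\in\bN}\sigma_x$. For
$0\le t<2$,
\[
\mu T_t(\kappa)=\bar q-\frac d{dt}\log\int e^{ta}\sigma(da).
\]
This is strictly decreasing in $t$ unless $\sigma$ is a point mass, in which case
it is constant. But $\mu T_1(\kappa)$ and $\mu(\kappa)$ have the same mean under
$\Pi$. So $\sigma$ is almost surely a point mass. Then $u_t=e^{ta}\mu$ for some
$a$, and $\mu Q$ is a multiple of $\mu$. Summing over $\bN$ identifies the factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
\emph{Absorption rate. } For $0<a<v_*$ let
$h(x)=\int_0^\infty e^{at}P_t\ind(x)\,dt$, $x\in\N$. Then $1/\bar q\le h<\infty$
and $Qh=-ah-1$. By \eqref{linear}, $\cL\log\sm h\le K-a$. Lemma \ref{lem-drift}
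gives, for $\xi\in\N^N$,
\begin{equation}\label{flux}
\liminf_{t\to\infty}\frac1t\int_0^tEK(\xi^\xi_u)\,du\ge v_*.
\end{equation}

\noindent\emph{Ergodicity. } The system on $\bN^N$ is Feller. So a limit point of
its time-averaged laws is invariant, and by \eqref{flux} it gives $K$ a positive
mean. From a configuration with both finite and infinite coordinates, the system
can reach the trap $(\infty,\dots,\infty)$. Such configurations are transient and
carry no invariant mass. As $K=0$ at the trap, the invariant law charges the closed
irreducible class $\N^N$. This proves ergodicity, and \eqref{flux} becomes
$\bE K\ge v_*$.

\smallskip\noindent\emph{Finite times. } We recall the usual martingale estimate;
see \cite{V14}. Fix $t$ and $f\in C(\bN)$, and let $\gamma=m(\cdot,\xi)T_t(f)$.
The process
\[
Y_u=m\big(P_{t-u}(f-\gamma),\xi^\xi_u\big)\exp\Big(-\int_0^uK(\xi^\xi_w)\,dw\Big),
\qquad0\le u\le t,
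\]
starts at $0$. Its drift is $O(1/N)$ by \eqref{linear}. Its jumps have size
$O(1/N)$ and total rate at most $N\bar q$. So $E|Y_t|=O(N^{-1/2})$. Since
$K\le2\bar q$, also $E|m(f,\xi^\xi_t)-\gamma|=O(N^{-1/2})$, uniformly in $\xi$.

\smallskip\noindent\emph{Selection. } Let $\Pi$ be a limit point of the laws of
$m(\cdot,\xi)$ under $\lambda^N$. By the last estimate and the continuity of
$T_t$, it is invariant under every $T_t$. Moreover
$\int\mu(\kappa)\,d\Pi\ge v_*$. By Lemma \ref{lem-ancient},
$\mu Q=-\mu(\kappa)\mu$ almost surely. If $\mu(\kappa)>0$, this equation at
$\infty$ forces $\mu(\infty)=0$, so $\mu$ is quasi-stationary with rate
$\mu(\kappa)$. Thus $\mu(\kappa)\le v_*$ in every case. It follows that
$\mu(\kappa)=v_*$ almost surely, and so $\Pi(\mathcal Q)=1$. By Scheff\'e's lemma,
the total variation distance to $\mathcal Q$ is weakly continuous at every point of
$\mathcal Q$. Its mean under $\lambda^N$ therefore tends to $0$.
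\end{proof}

\end{document}
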